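\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\teta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ssigma}{\boldsymbol{\sigma}}
\newcommand{\ttau}{\boldsymbol{\tau}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Analysis of an elastodynamic model for sliding contact\\ with rate-and-state friction}
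\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study linearly elastic bodies that slide along a fault under prescribed normal stress and obey the Dieterich--Ruina rate-and-state friction law. The system couples the elastic wave equation with a singular evolution equation for a state variable on the fault. No viscosity is added and the state equation is not truncated.

We prove the existence of global-in-time solutions for large data in two and three dimensions, both for the ageing law and for the slip law. For the ageing law in two dimensions the solution is unique. The proof treats the state equation as an entropy balance for a surface temperature, and derives from it a relative entropy estimate that takes the place of viscosity.
\end{abstract}

\section{Introduction}

This paper concerns a standard model of earthquake mechanics. Two elastic bodies $\Omega_\pm\subset\R^d$, $d\in\{2,3\}$, slide along a common surface $\Gamma$. Following \textsc{Dieterich} \cite{die} and \textsc{Ruina} \cite{rui}, the frictional strength depends on the slip rate and on a state variable that records the history of sliding.

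\paragraph{The PDE system.}
Let $\nn$ be the outer normal to $\Omega_+$ and let $[\vv]=\vv_+-\vv_-$ be the jump across $\Gamma$. The subscripts N and T denote normal and tangential parts, and a dot denotes a time derivative. With $\Omega=\Omega_+\cup\Omega_-$, the displacement $\uu$ and the state $\teta>0$ satisfy
\begin{align}
&\rho\ddot\uu-\operatorname{div}\ssigma=\mathbf f,\qquad \ssigma=\mathbb C\,e(\uu)&&\text{in }\Omega\times(0,T),\label{mom}\\
&[\uu]_{\rm N}=0,\quad[\ssigma]\nn=\mathbf 0,\quad-\ssigma_{\rm T}\in\mu(V,\ln\teta)\,\mathbf d([\dot\uu]_{\rm T})&&\text{on }\Gamma\times(0,T),\label{fri}\\
&L\,\partial_t\ln\teta=g(V,\teta)&&\text{on }\Gamma\times(0,T),\label{state}
\end{align}
with linear conditions on the rest of the boundary. Here $e(\uu)$ is the linearized strain, $V=|[\dot\uu]_{\rm T}|$ is the slip rate, and $\mathbf d$ is the subdifferential of the Euclidean norm. Further, $\mu\ge0$ is the frictional strength and $L$ is a characteristic slip distance. The two classical state laws are
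\begin{equation}\label{laws}
g(r,\teta)=r-\teta\quad\text{(ageing law)},\qquad g(r,\teta)=r\ln(r/\teta)\quad\text{(slip law)}.
\end{equation}

\paragraph{Related literature.}
For a given strength $\mu$, the dynamic problem was solved by \textsc{Duvaut} and \textsc{Lions} \cite{dl}. Slip-dependent friction is studied in \cite{inw}, and antiplane motions with purely rate-dependent friction in \cite{kdn}. For rate-and-state friction, the linearization about steady sliding is analyzed in \cite{rlr}, and the time-discrete problem with the ageing law is solved in \cite{psk}.

The existence theorems for the continuous-time multidimensional problem that we know of all use viscosity. The closest one is due to \textsc{Pipping} \cite{pip}. He proved global existence and uniqueness for a Kelvin--Voigt body with prescribed normal stress and the ageing law, and pointed out that his assumptions exclude the slip law. Other viscous models are treated in \cite{ps,dky,tk}. The review in \cite[Sec.~5.3]{sad} records the lack of well-posedness results for three-dimensional elastodynamics with rate-and-state friction. Global solvability is not evident, since without inertia the slip rate can diverge in finite time \cite{vie}.

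\paragraph{Analytical difficulties.}
\begin{enumerate}
\item[1)] The energy bounds $\dot\uu$ only in $L^2(\Omega)$. This gives no compactness for $V$, on which both $\mu$ and $g$ depend nonlinearly.
\item[2)] Friction weakens as $\teta$ grows, so the boundary condition is not monotone. Differentiating \eqref{mom} in time produces a surface term of order $V^3$ for the ageing law and $V^3\ln^2V$ for the slip law. If $N$ is the energy of $\dot\uu$ and $d=3$, trace inequalities only give $\int_\Gamma V^3\lesssim N^{5/4}$. This does not exclude blow-up.
\item[3)] The slip law degenerates at $V=0$, where it also fails to be Lipschitz continuous.
\end{enumerate}

Our starting point is the treatment of frictional heating by \textsc{Bonetti}, \textsc{Bonfanti} and \textsc{Rossi} \cite{bbr}. In their model of adhesive contact, the surface temperature $\teta_s$ obeys an \emph{entropy} balance, with the singular term $\partial_t\ln\teta_s$ and a source proportional to the slip rate. They multiply it by functions of $\teta_s$, which turns the singular term into the time derivative of a coercive quantity. They then identify the source through the strong convergence of the velocity.

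The ageing law $L\partial_t\ln\teta+\teta=V$ is such a balance, without diffusion and adhesion. (A different thermodynamic reading of rate-and-state friction, with an effective temperature, is given in \cite{rou}.) We multiply \eqref{state} by $\teta^2-\eta^2$, where $\eta$ is a substitute for $V$ built from the velocity in a thin layer next to $\Gamma$. The thickness of the layer decreases as the slip rate increases. This bounds the cubic term by $N\ln N$ instead of $N^{5/4}$. A second functional, which combines several layers, gives $N\ln N\ln\ln N$ for the slip law. Both rates exclude blow-up.

We also use several classical devices: the time-differentiated Galerkin scheme of \cite{dl}, relative entropy \cite{daf}, a logarithmic Gronwall argument as in \cite{bg}, and Yudovich's uniqueness method \cite{yud}.

\paragraph{Our results.}
Theorem \ref{th1} gives global solutions of \eqref{mom}--\eqref{state} for $d=2,3$ and for both laws. It allows Lipschitz faults, bounded measurable coefficients, and compatible data of any size. Theorem \ref{th2} gives uniqueness for the ageing law when $d=2$. For $d=3$, and for the slip law, we prove uniqueness only under an additional bound on the slip rate. Unconditional uniqueness in these cases remains open. We do not treat a strength that depends on an unknown normal stress; see, however, Remark \ref{sym}.

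\paragraph{Plan of the paper.}
Section \ref{s2} describes the friction laws, and Section \ref{s3} states the assumptions and results. Section \ref{s4} constructs approximate solutions and proves the uniform estimates. The two theorems are proved in Sections \ref{s5} and \ref{s6}.

\section{The model}\label{s2}

\paragraph{The state equations.}
The state is usually described by a contact age $\theta$, which satisfies
\[
\dot\theta=1-\frac{V\theta}{L}\qquad\text{or}\qquad\dot\theta=-\frac{V\theta}{L}\ln\frac{V\theta}{L}.
\]
Setting $\teta=L/\theta$ gives \eqref{state}--\eqref{laws}. We always write $\ell=\ln\teta$, and we set $0\ln0=0$. For both laws, $g$ is nonincreasing in $\teta$ and $(r-\teta)g(r,\teta)\ge0$. From $\ln y\le y-1$ we obtain
\begin{gather}
r-\teta\le g(r,\teta)\le r\ln(r/\teta)\le r^2/\teta,\label{g1}\\
|r\ln(r/\teta)|\le\big(1+\ln^+(r/\teta)\big)\,|r-\teta|.\label{g2}
\end{gather}
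For \eqref{g2} with $r>\teta$, split the factor $r$ as $(r-\teta)+\teta$.

\paragraph{The frictional strength.}
Let $\bar\sigma$ be the prescribed normal compression. The empirical strength $\bar\sigma\,(f_*+A\ln(V/V_*)+B\ln(V_*/\teta))$ is negative for very small $V$. It is therefore used in the form \cite{rlr}
\begin{equation}\label{mu1}
\mu(r,\ell)=\bar\sigma A\operatorname{arsinh}\Big(\frac r{2V_*}\exp\frac{f_*+B(\ln V_*-\ell)}{A}\Big),
\end{equation}
or in the following form, which allows sticking:
\begin{equation}\label{mu2}
\mu(r,\ell)=\bar\sigma\big(f_*+A\ln(1+r/V_*)+B\ln(1+V_*e^{-\ell})\big).
\end{equation}
Here $V_*>0$ is a constant, and the other parameters may depend on $x\in\Gamma$. We impose no condition on the sign of $A-B$, so velocity weakening is included.

\begin{remark}\label{sym}
Prescribing the normal stress involves no approximation in the usual symmetric fault model. Let $\Gamma$ lie in a plane, and let the bodies and materials be mirror images under the reflection $R$ in that plane. For motions with $\uu(Rx)=-R\uu(x)$, the normal stress perturbation is odd across the plane. By continuity of the traction it vanishes on $\Gamma$. This setting is covered below by including the symmetry in the space $\bW$.
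\end{remark}

\section{Main results}\label{s3}

\subsection{Setup}

Let $\Omega_\pm\subset\R^d$, $d\in\{2,3\}$, be disjoint bounded Lipschitz domains. Let $\Gamma\subset\partial\Omega_+\cap\partial\Omega_-$ be relatively open in both boundaries. We also allow a rigid support, in which case $\Omega_-=\emptyset$, $\Gamma\subset\partial\Omega_+$ and $\vv_-=\mathbf 0$.

Put $\bH=L^2(\Omega;\R^d)$, with scalar product $(\cdot,\cdot)$, and let $\bW$ be any closed subspace of $H^1(\Omega_+;\R^d)\times H^1(\Omega_-;\R^d)$. This space encodes the linear constraints, such as $[\vv]_{\rm N}=0$ on $\Gamma$, clamping, or welding of the two bodies outside $\Gamma$. We set $\gamma\vv=[\vv]_{\rm T}$.

We assume that $\rho$ and $L$ are measurable and lie between two positive constants. The tensor $\mathbb C$ is measurable, bounded, symmetric and uniformly positive definite on symmetric matrices. With $a(\uu,\vv)=\int_\Omega\mathbb Ce(\uu):e(\vv)\dd x$, Korn's inequality and the trace theorem give
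\begin{equation}\label{trace}
\begin{gathered}
\|\vv\|_\bW^2\le C\big(a(\vv,\vv)+\|\vv\|_\bH^2\big),\\
\|\gamma\vv\|_{L^4(\Gamma)}\le C\|\vv\|_\bW,\qquad
\|\gamma\vv\|_{L^2(\Gamma)}^2\le C\|\vv\|_\bH\|\vv\|_\bW.
\end{gathered}
\end{equation}

\paragraph{A lifting of the slip.}
There is a linear map $\cE:\bW\to L^2(\Gamma;H^1(0,\infty;\R^d))$ such that
\begin{equation}\label{lift}
\begin{gathered}
\cE\vv(x,0)=\gamma\vv(x),\\
\|\cE\vv\|_{L^2(\Gamma\times(0,\infty))}\le C\|\vv\|_\bH,\qquad
\|\partial_y\cE\vv\|_{L^2(\Gamma\times(0,\infty))}\le C\|\vv\|_\bW.
\end{gathered}
\end{equation}
To construct it, cover $\partial\Omega_+$ by finitely many Lipschitz graphs $U_i$, with inward graph directions $\mathbf e_i$. We may arrange that, for some $y_0>0$, the map $(x,y)\mapsto x+y\mathbf e_i$ is bi-Lipschitz from $U_i\times(0,y_0)$ into $\Omega_+$. Split $\Gamma$ into measurable sets $\Gamma_i\subset U_i$, and put $\cE_+\vv(x,y)=(1-y/y_0)^+\vv(x+y\mathbf e_i)$ for $x\in\Gamma_i$. Define $\cE_-$ in the same way, and take the part of $\cE_+\vv-\cE_-\vv$ orthogonal to $\nn(x)$.

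\subsection{Assumptions}

The function $\mu=\mu(x,r,\ell)$ is measurable in $x$, and we omit this variable. All bounds below are uniform in $x$.

\smallskip\noindent\textbf{Hypothesis (I).}
The function $\mu$ is nonnegative and of class $C^2$ on $[0,\infty)\times\R$. For every $\ell_*\in\R$,
\begin{equation}\label{H1}
\mu(0,0)\le C,\qquad|\partial_\ell\mu|\le C,\qquad 0\le\partial_r\mu\le C(\ell_*)\ \text{ for }\ell\ge\ell_*.
\end{equation}

\noindent\textbf{Hypothesis (II).}
There are $\alpha\in[0,1]$ and $\beta=\beta(x)\ge\beta_0>0$ such that
\begin{equation}\label{H2}
|\partial_\ell^2\mu(r,\ell)|\le C\omega(r,\ell),\qquad\omega(r,\ell):=e^{-|\alpha\ln r-\beta\ell|}\qquad(r>0).
\end{equation}
For the ageing law, only the boundedness of $\partial^2_\ell\mu$ will be used. Note that $\omega\le1$ and that
\begin{equation}\label{omega}
r\omega\text{ is nondecreasing in }r,\qquad \omega/r\text{ is nonincreasing in }r,\qquad\int_\R\omega(r,\ell)\dd\ell\le\frac2{\beta_0}.
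\end{equation}

The next condition is needed only for uniqueness.

\smallskip\noindent\textbf{Hypothesis (III).}
There is $\nu\in L^\infty(\Gamma)$, $\nu\ge0$, such that for every $\ell_*$ there are $c,C>0$ with
\begin{equation}\label{H3}
\partial_r\mu\ge\frac{c\,e^{-\nu\ell}}{1+re^{-\nu\ell}},\qquad|\partial_\ell\mu|\le C(1+r)e^{-\nu\ell}\qquad(r\ge0,\ \ell\ge\ell_*).
\end{equation}

\begin{example}
Let $\bar\sigma,f_*,A,B$ lie between two positive constants. The law \eqref{mu1} reads $\mu=\bar\sigma A\operatorname{arsinh}X$, where $X=k(x)re^{-\beta\ell}$, $\beta=B/A$, and $k$ and $1/k$ are bounded. Hence
\[
r\partial_r\mu=-\frac{\partial_\ell\mu}{\beta}=\frac{\bar\sigma AX}{(1+X^2)^{1/2}},\qquad\partial_\ell^2\mu=\frac{\bar\sigma A\beta^2X}{(1+X^2)^{3/2}},
\]
and (I)--(III) hold with $\alpha=1$ and $\nu=\beta$. The law \eqref{mu2} satisfies them with $\alpha=\nu=0$ and $\beta=1$. It satisfies (I)--(II) even if $A=0$.
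\end{example}

\paragraph{Assumptions on the data.}
Let $T>0$ be arbitrary. Volume forces, tractions and the shear prestress on $\Gamma$ are collected in a functional $\bF$. We assume
\begin{equation}\label{data}
\bF\in W^{2,1}(0,T;\bW'),\qquad\uu_0,\vv_0\in\bW,\qquad\ell_0=\ln\teta_0\in L^\infty(\Gamma).
\end{equation}
We also require a square integrable initial acceleration. Namely, there are $\mathbf a_0\in\bH$ and a measurable $\zz_0\in\mathbf d(\gamma\vv_0)$ with
\begin{equation}\label{comp}
(\rho\mathbf a_0,\vv)+a(\uu_0,\vv)+\int_\Gamma\mu(|\gamma\vv_0|,\ell_0)\,\zz_0\cdot\gamma\vv\dd x=\langle\bF(0),\vv\rangle\quad\forall\,\vv\in\bW.
\end{equation}
This holds, for instance, if the forces are initially in equilibrium. We put
\[
\teta_*:=\big(\|1/\teta_0\|_{L^\infty(\Gamma)}+T\|1/L\|_{L^\infty(\Gamma)}\big)^{-1}.
\]

\subsection{Statement of the main results}

\begin{problem}\label{P}
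Find $\uu$, $\teta>0$ and $\zz\in L^\infty(\Gamma\times(0,T);\R^d)$, with
\[
\uu\in W^{1,\infty}(0,T;\bW)\cap W^{2,\infty}(0,T;\bH),\qquad\ln\teta\in W^{1,\infty}(0,T;L^2(\Gamma)),
\]
such that $\uu(0)=\uu_0$, $\dot\uu(0)=\vv_0$, $\teta(0)=\teta_0$ and, a.e.\ in $(0,T)$,
\begin{gather}
(\rho\ddot\uu,\vv)+a(\uu,\vv)+\int_\Gamma\mu(|\gamma\dot\uu|,\ln\teta)\,\zz\cdot\gamma\vv\dd x=\langle\bF,\vv\rangle\quad\forall\,\vv\in\bW,\label{w1}\\
\zz\in\mathbf d(\gamma\dot\uu),\qquad L\,\partial_t\ln\teta=g(|\gamma\dot\uu|,\teta)\qquad\text{a.e.\ on }\Gamma.\label{w2}
\end{gather}
\end{problem}

Since $\dot\uu$ is an admissible test function, every solution satisfies the energy equality.

\begin{maintheorem}\label{th1}
Let $d\in\{2,3\}$, and let $g$ be the ageing law or the slip law. Assume Hypotheses (I)--(II) and \eqref{data}--\eqref{comp}. Then Problem \ref{P} has a solution. Moreover, $\teta\ge\teta_*$ and $\teta\in L^\infty(0,T;L^3(\Gamma))$.
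\end{maintheorem}

\begin{maintheorem}\label{th2}
Assume in addition Hypothesis (III).
\begin{enumerate}
\item[(a)] For the ageing law, there is at most one solution with
\begin{equation}\label{yclass}
\sup_{p\ge2}\,p^{-1/2}\|\gamma\dot\uu\|_{L^\infty(0,T;L^p(\Gamma))}<\infty.
\end{equation}
If $d=2$, every solution satisfies \eqref{yclass}, so Problem \ref{P} has exactly one solution.
\item[(b)] For the slip law, there is at most one solution with $\gamma\dot\uu\in L^\infty(\Gamma\times(0,T);\R^d)$.
\end{enumerate}
\end{maintheorem}

The constants $c,C$ below may depend on $T$ and on the data. They do not depend on the point $x\in\Gamma$, on the approximation index $n$, or on the truncation level $K$ introduced later.

\section{Approximation}\label{s4}

\subsection{The approximate problem}

We first solve the state equation at a fixed point $x\in\Gamma$.

\begin{lemma}\label{lstate}
Let $V\in L^2(0,T)$, $V\ge0$. Then \eqref{state} has a unique solution with $\ln\teta$ absolutely continuous and $\teta(0)=\teta_0$. For all $t$ and all $p\ge1$,
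\begin{equation}\label{tb}
\teta_*\le\teta(t)\le\max\{\teta_0,\|V\|_{L^\infty(0,t)}\},\qquad\teta(t)^p\le\teta_0^p+\frac pL\int_0^tV^{p+1}\dd s.
\end{equation}
The map $V\mapsto\ln\teta$ is continuous from $L^2(0,T)$ to $C^0([0,T])$.
\end{lemma}

\begin{proof}
The two laws are equivalent to the linear equations
\[
L\,\partial_t(1/\teta)+V/\teta=1,\qquad L\dot\ell+V\ell=V\ln V,
\]
respectively. The map $V\mapsto V\ln V$ is continuous from $L^2$ to $L^1$. The variation of constants formula therefore gives existence, uniqueness, positivity and continuous dependence.

By \eqref{g1} we have $g\ge-\teta$, so $\partial_t(1/\teta)\le1/L$ and $\teta\ge\teta_*$. Where $\teta\ge V$ we have $g\le0$, which gives the upper bound. Where $\teta<V$, \eqref{g1} gives $\teta^pg\le\teta^{p-1}V^2\le V^{p+1}$. Multiplying \eqref{state} by $\teta^p$ yields the last estimate.
\end{proof}

Let $\bW_n$ be increasing finite-dimensional subspaces of $\bW$ that contain $\uu_0$ and $\vv_0$ and have dense union. Choose $\Theta_n\in L^4(\Gamma)$, $\Theta_n\ge1$, such that $|\gamma\vv|\le\Theta_n\|\vv\|_\bH$ for $\vv\in\bW_n$. Then choose $\eps=\eps_n\in(0,1]$ with $\eps_n\to0$ and $\eps_n\|\Theta_n\|_{L^1(\Gamma)}\le1$.

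Let $j_\eps(\yy)=\max_{|\zz|\le1}(\zz\cdot\yy-\frac\eps2|\zz|^2)$ be the Moreau--Yosida approximation of the norm. It is nonnegative, convex and $1$-Lipschitz. Its gradient is $P(\yy/\eps)$, where $P$ is the projection onto the closed unit ball. Throughout this section we set
\begin{equation}\label{Vz}
V:=\eps+j_\eps(\gamma\dot\uu+\eps\zz_0),\qquad\zz:=P(\zz_0+\gamma\dot\uu/\eps).
\end{equation}
We have $|\yy|-\eps/2\le j_\eps(\yy)\le|\yy|$ and $j_\eps(\eps\zz_0)\le\eps/2$. Together with convexity, this gives
\begin{equation}\label{Vz2}
V\ge\eps,\qquad\big|V-|\gamma\dot\uu|\big|\le3\eps,\qquad\zz\cdot\gamma\dot\uu\ge|\gamma\dot\uu|-2\eps.
\end{equation}
If $\dot\uu(0)=\vv_0$, then $\zz(0)=\zz_0$, and $V(0)$ is determined by the data. Define
\[
\langle\bF_n(t),\vv\rangle:=\langle\bF(t),\vv\rangle+\int_\Gamma\big(\mu(V(0),\ell_0)-\mu(|\gamma\vv_0|,\ell_0)\big)\zz_0\cdot\gamma\vv\dd x.
\]
The correction is independent of time, and its norm in $\bW'$ is at most $C\eps$.

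\begin{problem}[$P_n$]
Find $\uu\in C^2([0,T];\bW_n)$ with $\uu(0)=\uu_0$, $\dot\uu(0)=\vv_0$ and
\begin{equation}\label{gal}
(\rho\ddot\uu,\vv)+a(\uu,\vv)+\int_\Gamma\ttau\cdot\gamma\vv\dd x=\langle\bF_n,\vv\rangle\quad\forall\,\vv\in\bW_n,\qquad\ttau:=\mu(V,\ell)\zz,
\end{equation}
where $V$ and $\zz$ are given by \eqref{Vz}, and $\teta=e^\ell$ by Lemma \ref{lstate}.
\end{problem}

\subsection{The approximate problem: local existence}

\begin{lemma}\label{lloc}
Problem $(P_n)$ has a local solution, which can be continued as long as $\|\dot\uu\|_\bH$ stays bounded. On compact intervals of existence, $\ddot\uu$ is Lipschitz continuous. For a.e.\ $x$, the functions $V(x,\cdot)$ and $\teta(x,\cdot)$ are $C^1$, and $\zz(x,\cdot)$ is Lipschitz continuous. Finally, $\|\ddot\uu(0)\|_\bH\le C$.
\end{lemma}

\begin{proof}
Suppose $\|\dot\uu\|_\bH\le R$ on $[0,t]$, with $R\ge1$. By \eqref{H1}, \eqref{tb} and \eqref{Vz2},
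\begin{equation}\label{crude}
\eps\le V\le4R\Theta_n,\qquad\teta_*\le\teta\le CR\Theta_n,\qquad\mu(V,\ell)\le CR\Theta_n.
\end{equation}
In this range $|\partial_rg|\le C_{n,R}\Theta_n$. Consider two such functions $\uu_1,\uu_2$. Since $g$ is nonincreasing in $\teta$,
\[
|\ell_1(t)-\ell_2(t)|\le C_{n,R}\Theta_n\int_0^t|V_1-V_2|\dd s.
\]
Consequently
\[
|\ttau_1(t)-\ttau_2(t)|\le C_{n,R}\Theta_n^2\max_{s\le t}\|\dot\uu_1(s)-\dot\uu_2(s)\|_\bH,\qquad\Theta_n^2\in L^2(\Gamma).
\]
After integration in time, \eqref{gal} is thus a finite-dimensional Volterra equation for $\dot\uu$ whose right-hand side is Lipschitz on bounded sets. The contraction principle gives existence and the continuation criterion.

The regularity of $V$, $\teta$ and $\zz$ follows from their definitions. Moreover, $|\dot\ttau|\le C_{n,R}\Theta_n^2$, so $\ddot\uu$ is Lipschitz continuous. At $t=0$, \eqref{comp} and \eqref{gal} give $(\rho\ddot\uu(0),\vv)=(\rho\mathbf a_0,\vv)$ for all $\vv\in\bW_n$, which bounds $\ddot\uu(0)$.
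\end{proof}

\subsection{The approximate problem: global existence}

\begin{proposition}\label{pglob}
The solution of $(P_n)$ exists on $[0,T]$, and
\begin{gather}
\|\uu\|_{W^{1,\infty}(0,T;\bW)}+\|\ddot\uu\|_{L^\infty(0,T;\bH)}\le C,\label{u1}\\
\|\teta\|_{L^\infty(0,T;L^3(\Gamma))}+\|\ell\|_{W^{1,\infty}(0,T;L^2(\Gamma))}\le C.\label{u2}
\end{gather}
\end{proposition}

The rest of this section proves the proposition.

\paragraph{First a priori estimate.}
We test \eqref{gal} by $\dot\uu$. By \eqref{Vz2}, \eqref{crude} and the choice of $\eps$,
\[
\int_\Gamma\ttau(t)\cdot\gamma\dot\uu(t)\dd x\ge-2\eps\int_\Gamma\mu\dd x\ge-C\Big(1+\max_{s\le t}\|\dot\uu(s)\|_\bH\Big).
\]
Integration by parts gives $\int_0^t\langle\bF_n,\dot\uu\rangle\dd s\le C\max_{s\le t}\|\uu(s)\|_\bW$. We also have $\|\uu(t)\|^2_\bH\le C+C\int_0^t\|\dot\uu\|_\bH^2\dd s$. The inequalities of Korn, Young and Gronwall then yield
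\begin{equation}\label{en}
\|\uu(t)\|_\bW+\|\dot\uu(t)\|_\bH\le C.
\end{equation}
In particular, the solution exists on $[0,T]$.

\paragraph{A substitute for the slip rate.}
From here to the end of the Fourth estimate, we fix $x\in\Gamma$ outside a null set. We also fix
\[
K\ge K_0:=\max\{e^4,1/\teta_*\},\qquad\Lambda:=\ln K.
\]
Define the continuous functions of time
\begin{gather*}
G:=\Big(\|\partial_y\cE\dot\uu(x,\cdot)\|^2_{L^2(0,\infty)}+\|\cE\ddot\uu(x,\cdot)\|^2_{L^2(0,\infty)}\Big)^{1/2},\\
Q:=1+G^2+\teta+K^{-1/2}V^4,\qquad S(t):=V(0)^3+Q(0)+\int_0^tQ\dd s,\\
\lambda:=\ln^+(V/\teta),\qquad\cD:=(V^2-\teta^2)\,g(V,\teta)\ge0.
\end{gather*}
Since $\teta\ge1/K$ and $\Lambda\ge4$, we have
\begin{align}
1+\ln^+(r/\teta)&\le3\Lambda&&\text{if }0<r\le2K,\label{small}\\
(1+\lambda)^2V^3&\le CV^{7/2}\le CQ&&\text{if }V>K.\label{large}
\end{align}
For $r,\eta>0$ let $D(r,\eta):=(r+\eta)(r-\eta)^2$. Then
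\begin{equation}\label{D}
D(r,\eta)\le\max\{r,\eta\}^3,\qquad\tfrac12D(r,\eta)\le(r^{3/2}-\eta^{3/2})^2\le\tfrac94D(r,\eta).
\end{equation}
In particular, $D$ satisfies the triangle inequality up to a constant factor. We write $\widehat V=\min\{K,\max\{1,V\}\}$. By \eqref{large} and \eqref{D}, $D(V,\widehat V)\le CQ$.

\begin{lemma}\label{leta}
For every $\kappa>0$ there is a Lipschitz function $\eta_\kappa:[0,T]\to[1,K]$ such that
\begin{equation}\label{eta}
|\partial_t\sqrt{\eta_\kappa}|\le\kappa^{-1/2}G\quad\text{a.e.},\qquad|\eta_\kappa^{3/2}-\widehat V^{3/2}|\le8\kappa^{1/2}G\quad\text{on }[0,T].
\end{equation}
In particular, $D(V,\eta_\kappa)\le C\kappa Q$ if $\kappa\ge1$.
\end{lemma}

\begin{proof}
Let $w(t,y)$ be the truncation to $[1,K]$ of $\eps+j_\eps\big((\cE\dot\uu(t))(x,y)+\eps\zz_0(x)\big)$. This is a $1$-Lipschitz function of $\cE\dot\uu$, and $w(t,0)=\widehat V(t)$. Hence, for $s\le t$,
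\begin{equation}\label{w}
|w(t,y)-\widehat V(t)|\le G(t)\sqrt y,\qquad\|w(t,\cdot)-w(s,\cdot)\|_{L^2(0,\infty)}\le\int_s^tG.
\end{equation}
Define $\eta=\eta_\kappa$ by
\begin{equation}\label{inf}
\sqrt{\eta(t)}:=\inf_{b\ge1}\Big\{\sqrt b+\kappa^{-1/2}\big\|(w(t,\cdot)-b)^+\big\|_{L^2(0,\kappa/b)}\Big\}.
\end{equation}
Clearly $\eta\ge1$, and the choice $b=K$ gives $\eta\le K$. Between times $s$ and $t$, each expression in braces changes by at most $\kappa^{-1/2}\int_s^tG$. The same holds for the infimum, which proves the first bound in \eqref{eta}.

Now fix $t$, and put $r=\widehat V(t)$ and $\delta=\kappa^{1/2}G(t)$. By \eqref{w}, $\|w-r\|_{L^2(0,y)}\le Gy$ for all $y>0$. For $b\ge r$ we have $(w-b)^+\le|w-r|$, so
\begin{equation}\label{up}
\sqrt\eta\le\sqrt b+\delta/b\qquad(b\ge r).
\end{equation}
For $1\le b<r$ we use $r-b\le(w-b)^++|w-r|$ on $(0,\kappa/r)\subset(0,\kappa/b)$. It shows that the expression in braces is at least
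\[
\sqrt b+\frac{r-b}{\sqrt r}-\frac\delta r\ge\sqrt r-\frac\delta r.
\]
For $b\ge r$ the expression is at least $\sqrt r$. Together with \eqref{up} for $b=r$, this gives $|\sqrt\eta-\sqrt r|\le\delta/r$.

If $\eta\le4r$, it follows that $|\eta^{3/2}-r^{3/2}|\le7\delta$. If $\eta>4r$, then \eqref{up} with $b=\eta/4$ gives $\eta^{3/2}\le8\delta$. This proves \eqref{eta}, and the last assertion follows from \eqref{D}.
\end{proof}

The two laws require different values of $\kappa$. We put
\[
\bar\kappa:=\Lambda\quad\text{for the ageing law},\qquad\bar\kappa:=1\quad\text{for the slip law}.
\]

\begin{lemma}\label{lalg}
At a given time, let $\eta\in[1,K]$ satisfy $D(V,\eta)\le C\bar\kappa Q$. Then
\begin{align}
|(V^2-\eta^2)\,g(V,\teta)|&\le\tfrac14\cD+C\Lambda Q,\label{A}\\
\eta^3\ln^2(\eta/\teta)&\le C\bar\kappa\Lambda\,(\cD+\Lambda Q).\label{B}
\end{align}
\end{lemma}

\begin{proof}
\emph{Ad \eqref{A}.} If $|V-\teta|\ge12|V-\eta|$, then $V+\eta\le3(V+\teta)$. Hence $|V^2-\eta^2|\le\frac14|V^2-\teta^2|$, and \eqref{A} follows.

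In the opposite case, the left-hand side is at most $12D(V,\eta)\le C\Lambda Q$ for the ageing law. For the slip law it is at most $12(1+\lambda)D(V,\eta)$, by \eqref{g2}. This is bounded by $C\Lambda Q$: use \eqref{small} if $V\le K$, and \eqref{large} together with \eqref{D} if $V>K$.

\emph{Ad \eqref{B}.} For the ageing law $\cD=D(V,\teta)$. By \eqref{g2} and \eqref{small},
\[
\eta^3\ln^2(\eta/\teta)\le9\Lambda^2D(\eta,\teta)\le C\Lambda^2\big(\cD+D(V,\eta)\big),
\]
which gives \eqref{B}. For the slip law, \eqref{g2} implies
\begin{equation}\label{Vg}
V^3\ln^2(V/\teta)=Vg(V,\teta)^2\le(1+\lambda)\cD.
\end{equation}
We distinguish three cases.
\begin{itemize}
\item If $\teta>K^4$, then $\eta^3\ln^2(\eta/\teta)\le\teta^{3/4}\ln^2\teta\le C\teta\le CQ$.
\item If $\teta\le K^4$ and $|V-\eta|\ge\eta/2$, then $|\ln(\eta/\teta)|\le4\Lambda$ and $\eta^3\le4D(V,\eta)\le CQ$.
\item If $|V-\eta|<\eta/2$, then $V\le2K$ and $\eta\le2V$. By \eqref{Vg} and \eqref{small},
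\[
\eta^3\ln^2(\eta/\teta)\le2\eta^3\ln^2(\eta/V)+16V^3\ln^2(V/\teta)\le8D(V,\eta)+48\Lambda\cD.
\]
\end{itemize}
In each case \eqref{B} holds.
\end{proof}

\paragraph{Second a priori estimate.}
Let $\eta=\eta_{\bar\kappa}$, and consider the relative entropy
\[
\Phi:=\tfrac12(\teta^2-\eta^2)-\eta^2\ln(\teta/\eta)\ge\tfrac12(\teta-\eta)^2.
\]
Multiplying \eqref{state} by $\teta^2-\eta^2$, we find
\begin{equation}\label{rel}
L\dot\Phi+\cD=(V^2-\eta^2)\,g(V,\teta)+2L\eta\dot\eta\ln(\eta/\teta).
\end{equation}
By \eqref{eta} and \eqref{B}, the last term is at most
\[
4L\bar\kappa^{-1/2}G\,\eta^{3/2}|\ln(\eta/\teta)|\le CG\sqrt{\Lambda(\cD+\Lambda Q)}\le\tfrac14\cD+C\Lambda Q.
\]
With \eqref{A}, this gives $L\dot\Phi+\frac12\cD\le C\Lambda Q$.

By \eqref{D} we have $\eta^3\le C(V^3+\Lambda Q)$. Since $\ell_0$ is bounded and $\eta\ge1$, it follows that $\Phi(0)\le C\eta(0)^3\le C\Lambda S(0)$. We integrate in time and use $\teta^2\le4\Phi+2\eta^2$ to conclude that
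\begin{equation}\label{second}
\int_0^t\cD\dd s\le C\Lambda S(t),\qquad\teta(t)^2\le C\Big(\Lambda S(t)+V(t)^2+(\Lambda Q(t))^{2/3}\Big).
\end{equation}

\paragraph{Third a priori estimate.}
Put $\cB:=0$ for the ageing law and $\cB:=V^3\lambda^2\omega(V,\ell)$ for the slip law. We claim that
\begin{equation}\label{third}
\int_0^t\cB\dd s\le C\Lambda\ln\Lambda\;S(t).
\end{equation}
Only the slip law needs a proof. A direct use of \eqref{Vg} and \eqref{second} would give the factor $\Lambda^2$, which is too large for a global bound.

\emph{Step 1: a finer substitute for $V$.} Let $J=\lceil\log_4\Lambda\rceil$, so that $1\le J\le2\ln\Lambda$. Set
\[
p_j:=\sqrt{\eta_{4^{-j}}}\quad(0\le j\le J),\qquad p:=\max_{0\le j\le J}e^{-j/J}p_j,\qquad\xi:=p^2.
\]
By \eqref{eta},
\begin{equation}\label{pj}
|\dot p_j|\le2^jG,\qquad|p_j^3-\widehat V^{3/2}|\le8\cdot2^{-j}G.
\end{equation}
Since $p_0\le p\le\max_jp_j$, we have $\xi\in[1,K]$ and $D(V,\xi)\le CQ$. Thus \eqref{B} applies to $\xi$.

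At almost every time, $\dot p=e^{-j/J}\dot p_j$ for an index $j$ that attains the maximum. If $j=0$, then $|\dot p|\le G$. If $j\ge1$, then $p_{j-1}\le e^{-1/J}p_j$, and therefore
\[
\frac{p^3}{2J}\le(1-e^{-3/J})\,p_j^3\le p_j^3-p_{j-1}^3\le24\cdot2^{-j}G.
\]
In this case $p^3|\dot p|\le48JG^2$. Since $\xi\dot\xi=2p^3\dot p$, we obtain
\begin{equation}\label{xi1}
\xi|\dot\xi|\le2\xi^{3/2}G+96JG^2.
\end{equation}

Let $M=4e^2$. If $M\xi\le V\le K$, then $\widehat V=V$ and $p_J^2\le e^2\xi\le V/4$. By \eqref{pj} and $4^J\ge\Lambda$, we conclude that
\begin{equation}\label{xi2}
\Lambda V^3\le CG^2\qquad\text{whenever }M\xi\le V\le K.
\end{equation}

\emph{Step 2: a second functional.} Define
\[
\Pi(r,\zeta):=r^2(\ln r-\zeta)^+\omega(r,\zeta),\qquad\Psi(r,\ell):=\int_\ell^\infty\Pi(r,\zeta)\dd\zeta\ge0.
\]
The function $\Pi$ is locally Lipschitz. For fixed $r$, it is $C^1$ near $(r,\zeta)$ for all but at most two values of $\zeta$, and
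\[
|\partial_r\Pi|\le r\,\omega\,\big(3(\ln r-\zeta)^++\mathbf 1_{\{\zeta<\ln r\}}\big).
\]
Hence $\Psi$ is $C^1$. By \eqref{omega} and $\omega\le1$,
\begin{equation}\label{psi}
\Psi(\xi,\ell)+\xi|\partial_r\Psi(\xi,\ell)|\le C\xi^2\ln^+(\xi/\teta).
\end{equation}
Write $g^\pm$ for the positive and negative parts of $g(V,\teta)$. Multiplying \eqref{state} by $\Pi(\xi,\ell)$ gives
\[
L\frac{\mathrm d}{\mathrm dt}\Psi(\xi,\ell)+\Pi(\xi,\ell)g^+=\Pi(\xi,\ell)g^-+L\,\partial_r\Psi(\xi,\ell)\,\dot\xi=:I_1+I_2.
\]
The term $I_1$ vanishes unless $V<\teta<\xi$. In that case \eqref{g1}, \eqref{g2} and \eqref{small} give
\[
I_1\le3\Lambda\,\xi(\xi-\teta)(\teta-V)\le3\Lambda D(V,\xi)\le C\Lambda Q.
\]
By \eqref{psi}, \eqref{xi1}, \eqref{small} and \eqref{B},
\[
|I_2|\le CG\sqrt{\Lambda(\cD+\Lambda Q)}+C\Lambda JG^2\le\cD+C\Lambda JQ.
\]
Also $\Psi(\xi(0),\ell_0)\le C\xi(0)^3\le CS(0)$. Using \eqref{second}, we arrive at
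\begin{equation}\label{pi}
\int_0^t\Pi(\xi,\ell)g^+\dd s\le C\Lambda JS(t).
\end{equation}

\emph{Step 3: comparison with $\cB$.} Note that $\cB=\Pi(V,\ell)g^+$. At each time, at least one of the following cases occurs.
\begin{itemize}
\item $V>K$. Then $\cB\le CQ$ by \eqref{large}.
\item $M\xi\le V\le K$. Then $\cB\le C\Lambda Q$ by \eqref{small} and \eqref{xi2}.
\item $\lambda\le2\ln M$. Then $\cB\le C\cD$ by \eqref{Vg}.
\item $V<M\xi$ and $\lambda>2\ln M$. Then $\lambda\le2\ln(\xi/\teta)$. By \eqref{omega},
\[
V^2\omega(V,\ell)\le(M\xi)^2\omega(M\xi,\ell)\le M^3\xi^2\omega(\xi,\ell).
\]
Hence $\cB\le2M^3\Pi(\xi,\ell)g^+$.
\end{itemize}
Now \eqref{third} follows from \eqref{second} and \eqref{pi}.

\paragraph{Fourth a priori estimate.}
We have $\dot V=\zz\cdot\gamma\ddot\uu$, and the monotonicity of $P$ gives $\dot\zz\cdot\gamma\ddot\uu\ge0$. Since $\mu\ge0$ and $\partial_r\mu\ge0$,
\begin{equation}\label{mono}
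\dot\ttau\cdot\gamma\ddot\uu\ge\partial_\ell\mu(V,\ell)\,\dot\ell\,\dot V=\frac1L\Big(\frac{\mathrm d}{\mathrm dt}h(V,\ell)-\partial_\ell h(V,\ell)\,\dot\ell\Big),
\end{equation}
where
\[
h(V,\ell):=\int_{e^\ell}^V\partial_\ell\mu(r,\ell)\,g(r,e^\ell)\dd r.
\]
By \eqref{g1}, $|h|\le C\teta^2$ if $V\le\teta$, and $|h|\le CV^2\ln(V/\teta_*)\le CV^{5/2}$ if $V>\teta$. Because $g(\teta,\teta)=0$,
\[
\partial_\ell h(V,\ell)=\int_\teta^V\partial_\ell\mu\;\teta\,\partial_\teta g\dd r+\int_\teta^V\partial_\ell^2\mu\;g\dd r.
\]
Since $\teta\partial_\teta g$ equals $-\teta$ or $-r$, the first integral is bounded in modulus by $C|V^2-\teta^2|$.

The same bound holds for the second integral in the case of the ageing law, and in the case $V\le\teta$, because then $|g(r,\teta)|\le|r-\teta|$. For the slip law with $V>\teta$, \eqref{H2} and \eqref{omega} bound its modulus by $CV^2\lambda\,\omega(V,\ell)$.

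In all cases, therefore, $|\partial_\ell h\,\dot\ell|\le C(\cD+\cB)$. We integrate \eqref{mono} and use \eqref{second} and \eqref{third}. For every $t\in[0,T]$ we obtain
\begin{equation}\label{fourth}
-\int_0^t\dot\ttau\cdot\gamma\ddot\uu\dd s\le C\Big(\Lambda\ln\Lambda\;S(t)+V(t)^{5/2}+(\Lambda Q(t))^{2/3}\Big).
\end{equation}
The auxiliary functions $\eta$ and $\xi$ no longer appear, and every term is measurable in $x$.

\paragraph{Fifth a priori estimate.}
Let
\[
N(t):=e^e+\max_{s\le t}\big(\|\ddot\uu(s)\|_\bH^2+\|\dot\uu(s)\|_\bW^2\big).
\]
By Lemma \ref{lloc}, $N(0)\le C$. Fix $t\in[0,T]$ and choose $K=K_0N(t)^2$, so that $\Lambda\le C\ln N(t)$. For $s\le t$, \eqref{trace}, \eqref{Vz2} and \eqref{en} give
\[
\|V(s)\|_{L^4(\Gamma)}^2\le CN(s),\qquad\|V(s)\|^2_{L^2(\Gamma)}\le CN(s)^{1/2}.
\]
We combine these bounds with \eqref{lift}, with \eqref{tb} for $p=1$, and with H\"older's inequality. This yields
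\[
\int_\Gamma Q(s)\dd x\le CN(s),\qquad\int_\Gamma V(s)^{5/2}\dd x\le\|V(s)\|_{L^2(\Gamma)}^{3/2}\|V(s)\|_{L^4(\Gamma)}\le CN(s)^{7/8}.
\]
Setting $Y(t):=e^e+\int_0^tN$, we deduce that
\[
\int_\Gamma S(s)\dd x\le CY(t),\qquad\int_\Gamma(\Lambda Q(s))^{2/3}\dd x\le C(\Lambda N(t))^{2/3}\le CN(t)^{7/8}.
\]

Now differentiate \eqref{gal} in time, test by $\ddot\uu$, and integrate over $(0,s)$. Integration by parts bounds the load term $\int_0^s\langle\dot\bF,\ddot\uu\rangle$ by $CN(t)^{1/2}$. For the friction term we integrate \eqref{fourth} over $\Gamma$. The result is
\[
(\rho\ddot\uu(s),\ddot\uu(s))+a(\dot\uu(s),\dot\uu(s))\le C\Lambda\ln\Lambda\;Y(t)+CN(t)^{7/8}.
\]
We apply Korn's inequality and \eqref{en}, take the maximum over $s\le t$, and absorb the last term. This gives
\begin{equation}\label{osg}
N(t)\le C\,Y(t)\,\ln N(t)\,\ln\ln N(t)\qquad\text{for all }t\in[0,T].
\end{equation}
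Since $\ln N\ln\ln N\le C\sqrt N$, we first get $N\le CY^2$. Inserting this in the logarithms of \eqref{osg}, we find
\[
\dot Y=N\le CY\ln Y\ln\ln Y.
\]
Hence $\ln\ln\ln Y(T)\le CT$, and so $N(T)\le C$. This proves \eqref{u1}.

\paragraph{Sixth a priori estimate.}
By \eqref{u1}, $V$ is bounded in $L^\infty(0,T;L^4(\Gamma))$. Then \eqref{tb} with $p=3$ bounds $\teta$ in $L^\infty(0,T;L^3(\Gamma))$. By \eqref{g1}, $L|\dot\ell|\le\teta+V^2/\teta_*$. This gives \eqref{u2} and completes the proof of Proposition \ref{pglob}.\qed

\section{Proof of Theorem \ref{th1}}\label{s5}

We now write $\uu_n,V_n,\zz_n,\teta_n,\ell_n$ for the approximate solutions.

\paragraph{Compactness.}
By \eqref{u1}, the compact embedding $\bW\subset\bH$ and the Arzel\`a--Ascoli theorem, a subsequence satisfies
\begin{align*}
\uu_n&\overset{*}{\rightharpoonup}\uu&&\text{in }W^{1,\infty}(0,T;\bW)\cap W^{2,\infty}(0,T;\bH),\\
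\uu_n&\to\uu&&\text{in }C^1([0,T];\bH),\\
\zz_n&\overset{*}{\rightharpoonup}\zz&&\text{in }L^\infty(\Gamma\times(0,T);\R^d).
\end{align*}
In particular, $\uu$ satisfies the initial conditions. The last inequality in \eqref{trace}, together with \eqref{Vz2}, gives
\begin{equation}\label{strong}
\gamma\dot\uu_n\to\gamma\dot\uu,\qquad V_n\to V:=|\gamma\dot\uu|\qquad\text{in }L^\infty(0,T;L^2(\Gamma)).
\end{equation}

\paragraph{Passage to the limit in the state equation.}
Along a further subsequence, $V_n(x,\cdot)\to V(x,\cdot)$ in $L^2(0,T)$ for a.e.\ $x$. By Lemma \ref{lstate}, $\ell_n(x,\cdot)$ converges uniformly to $\ell(x,\cdot)=\ln\teta(x,\cdot)$, where $\teta$ solves \eqref{state} with slip rate $V$ and initial value $\teta_0$. The bounds \eqref{u2} and $\teta_n\ge\teta_*$ pass to the limit. They also bound $\ell_n$ in $L^3(\Gamma\times(0,T))$. By Vitali's theorem, $\ell_n\to\ell$ in $L^2(\Gamma\times(0,T))$.

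\paragraph{Passage to the limit in the momentum balance.}
By \eqref{H1}, $\mu$ is Lipschitz continuous on $[0,\infty)\times[\ln\teta_*,\infty)$. Hence $\mu(V_n,\ell_n)\to\mu(V,\ell)$ strongly in $L^2(\Gamma\times(0,T))$, and $\mu(V_n,\ell_n)\zz_n\rightharpoonup\mu(V,\ell)\zz$ weakly in $L^2$. We can thus pass to the limit in \eqref{gal} for $\vv\in\bigcup_m\bW_m$. By density we obtain \eqref{w1}.

Finally, $|\zz|\le1$. The last inequality in \eqref{Vz2} and \eqref{strong} give $\zz\cdot\gamma\dot\uu\ge|\gamma\dot\uu|$ almost everywhere. These two facts mean that $\zz\in\mathbf d(\gamma\dot\uu)$, so \eqref{w2} holds.\qed

\section{Proof of Theorem \ref{th2}}\label{s6}

Let $(\uu_i,\teta_i,\zz_i)$, $i=1,2$, be solutions with the same data. Lemma \ref{lstate} applies to them at a.e.\ $x$. Put $V_i=|\gamma\dot\uu_i|$ and $\mu_i=\mu(V_i,\ell_i)$, and denote differences by a tilde. Let
\[
E:=\tfrac12(\rho\,\partial_t\tilde\uu,\partial_t\tilde\uu)+\tfrac12a(\tilde\uu,\tilde\uu).
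\]
We test the difference of the equations \eqref{w1} by $\partial_t\tilde\uu$. Since $\mu_i\ge0$ and $\zz_i\in\mathbf d(\gamma\dot\uu_i)$, we get $\dot E\le-\int_\Gamma\tilde\mu\,\tilde V\dd x$.

Set
\[
\bar V=\max_iV_i,\qquad\bar\teta=\max_i\teta_i,\qquad\underline\ell=\min_i\ell_i,\qquad\phi=e^{-\nu\underline\ell},\qquad k=\frac{\phi}{1+\phi\bar V}.
\]
Then $k\le\phi\le C$. Moreover, both $\phi$ and $\min\{1,\phi(1+\bar V)\}$ are bounded by $Ck(1+\bar V)$. We compare $\mu_i$ with $\mu(V_i,\underline\ell)$ and use \eqref{H1} and \eqref{H3}. This gives
\begin{equation}\label{diff}
\dot E+c\int_\Gamma k\tilde V^2\dd x\le C\int_\Gamma k(1+\bar V)\,|\tilde\ell|\,|\tilde V|\dd x.
\end{equation}

\paragraph{The ageing law.}
We have $L\partial_t\tilde\ell=\tilde V-\tilde\teta$, $\tilde\teta\tilde\ell\ge0$ and $-L\partial_t\underline\ell\le\bar\teta$. Therefore
\[
\partial_t(\phi\tilde\ell^2)\le C\bar\teta\,\phi\tilde\ell^2+Ck(1+\bar V)\,|\tilde\ell|\,|\tilde V|.
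\]
Let $Z=E+\int_\Gamma\phi\tilde\ell^2\dd x$. By \eqref{diff} and Young's inequality,
\[
\dot Z\le C\int_\Gamma f\,\phi\tilde\ell^2\dd x,\qquad f:=1+\bar V^2+\bar\teta.
\]
Conditions \eqref{yclass} and \eqref{tb} give $\|f(t)\|_{L^p(\Gamma)}\le Cp$ for $p\ge2$. Also $\phi\tilde\ell^2\le C(1+\bar\teta)$ is bounded in $L^\infty(0,T;L^2(\Gamma))$. By H\"older's inequality,
\[
\dot Z\le C\|f\|_{L^p}\|\phi\tilde\ell^2\|_{L^1}^{1-2/p}\|\phi\tilde\ell^2\|_{L^2}^{2/p}\le C_1\,p\,Z^{1-2/p},
\]
with $C_1$ independent of $p$. Since $Z(0)=0$, we get $Z(t)\le(2C_1t)^{p/2}$. Letting $p\to\infty$ shows that $Z=0$ on $[0,1/(4C_1)]$. Finitely many repetitions cover $[0,T]$. Hence $\uu_1=\uu_2$ and $\teta_1=\teta_2$.

Uniqueness refers here, as usual, to the pair $(\uu,\teta)$. The friction force in \eqref{w1} is then determined as an element of $\bW'$, while the selection $\zz$ need not be.

If $d=2$, then $\|\vv\|_{L^q(\Omega)}\le C\sqrt q\,\|\vv\|_\bW$ for $q\ge2$ by Trudinger's inequality \cite{tru}. The $W^{1,1}$ trace inequality applied to $|\vv|^p$ then gives $\|\gamma\vv\|_{L^p(\Gamma)}\le C\sqrt p\,\|\vv\|_\bW$. Thus every solution satisfies \eqref{yclass}.

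\paragraph{The slip law.}
Now the $V_i$ are bounded. By \eqref{tb} the $\ell_i$ are bounded too, so $k\ge c$. On a bounded range of $r$ and for $p\ge2$, we have $|1+\ln r|\le Cp+\ln^+(e^{-p}/r)$. Integrating between $V_1$ and $V_2$ gives
\[
|V_1\ln V_1-V_2\ln V_2|\le Cp|\tilde V|+e^{-p}.
\]
The equations $L\dot\ell_i+V_i\ell_i=V_i\ln V_i$ then yield $\partial_t\tilde\ell^2\le C|\tilde\ell|\,(p|\tilde V|+e^{-p})$.

Let $Z_p=E+p^{-1}\|\tilde\ell\|_{L^2(\Gamma)}^2$. By \eqref{diff} and Young's inequality,
\[
\dot Z_p\le C_2\big(\|\tilde\ell\|_{L^2(\Gamma)}^2+e^{-2p}\big)\le C_2\big(pZ_p+e^{-2p}\big),
\]
with $C_2$ independent of $p$. Hence
\[
E(t)+\|\tilde\ell(t)\|^2_{L^2(\Gamma)}\le pZ_p(t)\le e^{(C_2t-2)p}.
\]
Letting $p\to\infty$ shows that $(\uu_1,\teta_1)=(\uu_2,\teta_2)$ on $[0,1/C_2]$. Iteration completes the proof.\qed

\end{document}
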